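# Limit laws of polynomials in independent variables without moment assumptions, and the closure of Poisson chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herry, Malicet and Poly described the limit laws of polynomials of bounded degree in i.i.d. variables with moments of all orders. We remove the moment hypothesis altogether. The limits are polynomials in the inputs and in one universal noise, a cascade of Poisson, Gaussian and uniform variables. The same noise describes exactly the limits of null triangular arrays in every degree. It also describes the closure in law of every Poisson chaos, which answers a question of those authors. Finally, we find the sharp moment exponent for their original conclusion.

## 1. Introduction

### 1.1 Previous results

Let $X=(X_i)$ be i.i.d., centred, of unit variance, with finite moments of all orders. Herry, Malicet and Poly [HMP] proved that every limit in law of polynomials $P_n(X)$ of degree at most $d$ is the law of $P_\infty(X,G)$. Here $G$ is an independent Gaussian sequence and $P_\infty$ is a polynomial of degree at most $d$ in countably many variables. They note that their theorem does not cover Poisson chaos, and ask for its closure in law.

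For Gaussian inputs, Assaad [As] and Jones [Jo] have since identified the closure of each Wiener chaos: it consists of Hermite expansions in Gaussian variables carrying integer weights. For quadratic forms with coefficients in $\{0,1\}$, the limits were studied in [BDMM] for a fixed input law and in [BMM] for sparse Bernoulli inputs. In degree one, Khinchin's theorem needs no moments: the limits of null arrays are the infinitely divisible laws.

I know of no earlier description, in any degree $d\ge2$, of all limits for arbitrary inputs or for Poisson chaos.

### 1.2 The cascade

Fix a countable set of *labels* $l$ with *weights* $w(l)\in\{1,2,\dots\}$, each weight occurring infinitely often. The set $\mathbb V$ of *sites* is the smallest set containing $(T,l,j)$ for every finite $T\subset\mathbb V$ (possibly empty), every label $l$ and every $j\ge1$. This site has weight $w(l)$, and its *parents* are the elements of $T$. Its *height* is one more than the largest height of a parent, and is $1$ if $T=\emptyset$.

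For all finite $T\subset\mathbb V$ and all $l$, take independent variables
$$N_{T,l}\sim\mathrm{Poisson}(1),\qquad G_{T,l}\sim\mathcal N(0,1),\qquad \zeta_T\sim\mathrm{Unif}[0,1]\quad(\text{the last only for }T\ne\emptyset).$$
The site $(T,l,j)$ is *occupied* if its parents are occupied and $j\le N_{T,l}$. Thus every finite set of occupied sites has its own Poisson offspring, Gaussian variables and uniform variable.

A *template* is a finite set $I\subset\mathbb V$, possibly empty, containing the parents of its elements. Let $w(I)$ be its total weight. A *copy* of $I$ is an injection $\theta$ of $I$ into the occupied sites such that $\theta(T,l,j)$ always has the form $(\theta T,l,j')$. Almost surely there are finitely many copies. A *monomial* is a variable
$$\sum_{\theta\text{ copy of }I}h\big((\zeta_{\theta T})_{\emptyset\ne T\subset I}\big)\prod_{b=1}^sG_{\theta T_b,\,l_b},$$
where $h$ is bounded and measurable, $s\ge0$ and $T_b\subset I$. Its *degree* is $w(I)+\sum_bw(l_b)$.

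Let $\mathcal C_d$ be the closure in probability of the linear span of the monomials of degree at most $d$.

### 1.3 New results

Write $\|Y\|_0=E(|Y|\wedge1)$. A *statistic of order at most $d$* of finitely many independent random elements $X_i$ is a variable $F=\sum_{|S|\le d}f_S(X_S)$ with arbitrary measurable $f_S$. Let $F^B$ be obtained by resampling the coordinates in $B$. A sequence of statistics is *null* if $\max_i\|F_n-F_n^{\{i\}}\|_0\to0$.

**Theorem 1.** Let $d_1,d_2,\dots\ge0$ be integers and $\mu$ a law on $\mathbb R^{\mathbb N}$. The following are equivalent.

- (a) $\mu$ is the limit law of $(F_n^j)_j$, where each sequence $(F_n^j)_n$ is null and, for each $n$, the $F_n^j$ are statistics of order at most $d_j$ of one independent family. The laws of the inputs may depend on $i$ and $n$.
- (b) $\mu$ is a limit of joint laws of polynomials of degrees at most $d_j$ in independent Poisson variables.
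- (b′) $\mu$ is a limit of joint laws of multiple Poisson integrals of orders exactly $d_j$.
- (c) $\mu$ is the law of $(Z_j)_j$ for some $Z_j\in\mathcal C_{d_j}$.

So the closure in law of the $d$-th Poisson chaos is the set of laws of elements of $\mathcal C_d$.

**Theorem 2.** Let $X$ be i.i.d. with an arbitrary law $\nu$ on $\mathbb R$, independent of the cascade. Let $\mathcal P_d(\nu)$ be the closure in probability of the finite sums
$$\sum_{|\alpha|\le d}X^\alpha Z_\alpha,\qquad Z_\alpha\in\mathcal C_{d-|\alpha|}.$$
If $\deg P_n\le d$ and $P_n(X)\Rightarrow\mu$, then $\mu$ is the law of an element of $\mathcal P_d(\nu)$. There is a law $\nu$, with all moments of order below $2$ finite, for which the law of every element of $\mathcal P_d(\nu)$ arises in this way, for every $d$.

**Theorem 3.** Suppose in addition that $P_n$ has degree at most $s$ in each variable and $E|X_1|^{2s}<\infty$. Then $\mu$ is the law of an $L^2$-limit of polynomials of degree at most $d$ in $(X,G)$. For every $1\le s\le d$, this fails for some $\nu$ with all moments of order below $2s$ finite.

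Thus the conclusion of [HMP] needs only $2d$ moments, and only finite variance for multilinear polynomials. The representations in Theorems 2 and 3 also hold jointly for countably many sequences of polynomials.

Ordinary Gaussian and Poisson noise cannot replace the cascade.

**Theorem 4.** Let $N\sim\mathrm{Poisson}(1)$ and let $\varepsilon_{ij}$ be independent uniform signs. The law of
$$N+\sqrt2\sum_{i<j\le N}\varepsilon_{ij}$$
lies in the closure of the second Poisson chaos. It is not the law of any square-integrable functional of independent Gaussian and Poisson noise that has a finite chaos expansion.

We do not claim uniqueness of these representations or rates of convergence.

**Method and credit.** We truncate the kernels (§3), extract the configurations of inputs that have a visible effect (§§5–6), and show that what remains is Gaussian (§§4, 7). Truncation by mixed norms follows ideas of [KS] and [GLZ]. The replacement argument is Lindeberg's, as used in [MOO]. Section 7 adds random parameters to the decomposition into products and primitive elements of [As] and [Jo], which has antecedents in [DS] and [HMP]. In degree two, the non-Gaussian part of the cascade mirrors Kallenberg's exchangeable random measures [Ka, Ch. 9] and the three components found in [BMM].

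## 2. Conventions

Fix a free ultrafilter on $\mathbb N$. In the proofs, limits in $n$, tightness and $o(1)$ refer to it, and $n$ is usually suppressed. A limit law along the ultrafilter is also a limit along a subsequence. We use two elementary facts.

**(Gap)** If $\nu_n$ are measures of bounded mass on $[0,\infty)$, there are positive $\delta_n\to0$ with $\lim_{\delta\downarrow0}\lim_n\nu_n((\delta_n,\delta])=0$. Indeed, let $\delta_n\to0$ so slowly that $\nu_n([0,\delta_n])\to\inf_{\delta>0}\lim_n\nu_n([0,\delta])$.

**(Approx)** Suppose $(Y_n^{j,m})_{j,m}\Rightarrow(Y^{j,m})_{j,m}$ and $\lim_m\lim_n\|F_n^j-Y_n^{j,m}\|_0=0$ for each $j$. Then $(Y^{j,m})_m$ is Cauchy in probability, and $(F_n^j)_j\Rightarrow(\lim_mY^{j,m})_j$.

We also use two standard theorems.

**(NPT)** [NP, PT] A vector of multiple Wiener integrals of fixed positive orders is asymptotically Gaussian if its covariances converge and all proper self-contractions of its kernels tend to zero.

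**(AH)** (Aldous–Hoover; [Ka, Ch. 7].) Consider an exchangeable family with values in a Polish space, indexed by finite tuples of distinct elements of a countably infinite set. Suppose its restrictions to disjoint subsets are independent. Then it has the law of a family $h_r\big((\zeta_{\{v_a:a\in T\}})_{\emptyset\ne T\subset[r]}\big)$, indexed by $(v_1,\dots,v_r)$, with measurable $h_r$ and independent uniform $\zeta$'s.

**Patterns and kernels.** In §§3–6, $X$ is a finite family of independent variables. Each takes finitely many values, all with positive probability.

A *pattern* $x$ assigns values to a set $\operatorname{dom}x$ of coordinates; we view it as a set of pairs $(i,b)$. Two patterns *meet* if their domains intersect. Put $\lambda(x)=P(x\subset X)$ and $\lambda(A)=\sum_{x\in A}\lambda(x)$. Let $\Omega_i$ be the set of patterns with domain $\{i\}$, so that $\lambda(\Omega_i)=1$. Let $X^y$ be $X$ overwritten by the pattern $y$.

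A *kernel* is a function $f$ on patterns of size at most $d$. With $\xi_{i,b}=1\{X_i=b\}-P(X_i=b)$, put
$$J(f)=\sum_xf(x)\prod_{(i,b)\in x}\xi_{i,b},\qquad \sigma_f(z)^2=\sum_{x\supset z}\lambda(x\setminus z)f(x)^2.$$
Define $W(f)$ in the same way, with $\xi$ replaced by a centred Gaussian family of the same covariance. Orthogonality and counting give
$$\|J(f)\|_2=\|W(f)\|_2\le\sigma_f(\emptyset),\qquad \sum_{y\supset z}\lambda(y\setminus z)\sigma_f(y)^2\le2^d\sigma_f(z)^2.\tag{1}$$
Call $f$ *$K$-bounded* if $\sigma_f(z)\le K$ for all $z$. A sequence of kernels is *flat* if it is $K$-bounded for some $K$ and $\max_{z\ne\emptyset}\sigma_f(z)\to0$.

## 3. Truncation

**Lemma 5.** For all $d$ and $\epsilon>0$ there are $\delta>0$ and $K$ with the following property. If $F$ has order at most $d$ and $P(|F|>1)\le\delta$, then $P(F\ne J(f))\le\epsilon$ for some $K$-bounded kernel $f$ on patterns of size at most $d$.

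*Proof.* We induct on $d$; the case $d=0$ is trivial. Put $L_d=2\cdot4^d$, $L_k=8\cdot4^dL_{k+1}$ for $k<d$, and $\delta'=4\cdot9^d\delta$.

*Step 1: the top-order part.* Take an independent copy $X'$ and independent uniform signs $s_i$. The *mixture* has coordinate $X_i$ if $s_i=1$ and $X'_i$ otherwise. It has the law of $X$. Given $X$ and $X'$, the value of $F$ at the mixture is a polynomial $Q(s)$ of degree at most $d$. For $|S|=d$, the coefficient of $\prod_{i\in S}s_i$ is $2^{-d}g_S$, where
$$g_S=\sum_{T\subset S}(-1)^{|S\setminus T|}f_S(X_T,X'_{S\setminus T}).$$
Bonami's inequality $E_sQ^4\le9^d(E_sQ^2)^2$ and the Paley–Zygmund inequality give
$$P\Big(\sum_{|S|=d}g_S^2>L_d\Big)\le4\cdot9^d\,P(|F|>1).\tag{2}$$
Fix a value of $X'$ for which the conditional probability is at most $\delta'$. The $g_S$ then define a kernel $g$ on patterns of size $d$. The statistic $F-\sum_{x\subset X}g(x)$ has order at most $d-1$, and $Z=\sum_{x\subset X}g(x)^2$ satisfies $P(Z>L_d)\le\delta'$.

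*Step 2: removing bad patterns.* Put $g_{d+1}=g$. For $k=d,\dots,0$, call a pattern $z$ of size $k$ *bad* if $\sigma_{g_{k+1}}(z)^2>L_k$. Obtain $g_k$ by setting $g_{k+1}$ to zero on all patterns containing such a $z$. Then $\sigma_{g_k}(z)^2\le L_{|z|}$ whenever $|z|\ge k$.

We claim that $X$ contains a bad pattern of size $k$ with probability at most $2^{k+1}\delta'$. For $k=d$ this is clear. For $k<d$, form a mixture with fresh $X'$ and $s$, and for a bad $z$ put
$$Y_z=\sum_{x\supset z}g_{k+1}(x)^2\,1\{x\setminus z\subset X',\ s=-1\text{ on }\operatorname{dom}(x\setminus z)\}.$$
Its mean $m$ is at least $2^{-d}L_k$. Two terms can be positively correlated only if their patterns share a nonempty subpattern outside $z$. Summing over that subpattern gives $\operatorname{Var}Y_z\le2^dL_{k+1}m$. By Chebyshev's inequality, $Y_z>m/2>L_d$ with probability at least $1/2$.

Hence, given any $X$ containing a bad $z$, with probability at least $2^{-k-1}$ we have both $Y_z>L_d$ and $s=1$ on $\operatorname{dom}z$. The mixture then has $Z>L_d$. This proves the claim.

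*Step 3: induction.* The kernel $g_0$ is $\sqrt{L_0}$-bounded. Outside an event of probability $C_d\delta$ we have $F=J(g_0)+F'$, where
$$F'=\Big(F-\sum_{x\subset X}g(x)\Big)+\Big(\sum_{x\subset X}g_0(x)-J(g_0)\Big)$$
has order at most $d-1$. Also $P(|F'|>1+M)\le(1+C_d)\delta+L_0/M^2$. Take $M$ large and $\delta$ small, and apply the induction hypothesis to $F'/(1+M)$. ∎

## 4. Flat kernels and thin sets

For a set $A$ of nonempty patterns of bounded size, let $\tau(A)$ be the largest of the numbers
$$\lambda\{y\in A:i\in\operatorname{dom}y\}\quad(\text{all }i),\qquad\sum_{y\in A,\ y\supsetneq z}\lambda(y\setminus z)\quad(\text{all }z\ne\emptyset).$$
A sequence of sets is *thin* if $\lambda(A)$ is bounded and $\tau(A)\to0$. If all patterns in $A$ have size at least $2$, a bound on the second family of numbers also bounds the first.

**Lemma 6.** Let $f_1,\dots,f_p$ be flat, and put $\mathbf J=(J(f_a))_a$ and $\mathbf W=(W(f_a))_a$. Let $A$ be thin and let $y=y_n$ be a pattern of bounded size. Let $V$ be the event that every pattern of $A$ contained in $X^y$ is contained in $y$. Then, for bounded Lipschitz $\psi$,
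$$E[\psi(\mathbf J(X^y))1_V]=e^{-\lambda(A)}E\psi(\mathbf W)+o(1).$$

*Proof. Step 1: a moment bound.* A *hybrid* of $f$ is obtained from $J(f)$ by making some of the blocks $(\xi_{i,b})_b$ Gaussian. We show that every hybrid $H$ of a $K$-bounded kernel, even a Hilbert-space-valued one, satisfies
$$E|H|^4\le C_dK^2\sigma_f(\emptyset)^2.\tag{3}$$
It suffices to treat patterns of a single size $k$, by induction on $k$. The case $k=0$ is clear.

Group the terms by their last coordinate. Then $H=\sum_i\Delta_i$ with martingale differences $\Delta_i=\sum_b\xi_{i,b}H_{i,b}$. Write $p_{i,b}=P(X_i=b)$. For either kind of block, the conditional second and fourth moments of $\Delta_i$ are at most $\sum_bp_{i,b}|H_{i,b}|^2$ and $C\sum_bp_{i,b}|H_{i,b}|^4$. The Burkholder–Rosenthal inequality gives
$$E|H|^4\le C\,E\Big(\sum_{i,b}p_{i,b}|H_{i,b}|^2\Big)^2+C\sum_{i,b}p_{i,b}E|H_{i,b}|^4.$$
Each $H_{i,b}$, and also the vector $(\sqrt{p_{i,b}}H_{i,b})_{i,b}$, is a hybrid of a $K$-bounded kernel of size $k-1$. The kernels $f_{i,b}$ of the $H_{i,b}$ satisfy $\sum p_{i,b}\sigma_{f_{i,b}}(\emptyset)^2=\sigma_f(\emptyset)^2$. So (3) follows by induction.

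*Step 2: Gaussian replacement.* Let $f$ be a linear combination of the $f_a$, and put $\kappa=\max_{z\ne\emptyset}\sigma_f(z)$. In any hybrid, the full coefficient of $\xi_{i,b}$ has a $\kappa$-bounded kernel. By (3) and Cauchy–Schwarz, its third absolute moment is at most $C\kappa\,\sigma_f(\{(i,b)\})^2$. Replace the blocks one at a time and expand to third order. By (1),
$$|Ee^{\mathrm iJ(f)}-Ee^{\mathrm iW(f)}|\le C\kappa\sum_{i,b}p_{i,b}\,\sigma_f(\{(i,b)\})^2\to0.$$
Hence $\mathbf J$ and $\mathbf W$ have the same limit law.

*Step 3: overwriting.* The following estimates are uniform over $y$ of bounded size. Expanding in the coordinates of $\operatorname{dom}y$ and using $\sum_b|\xi_{i,b}|\le2$ gives
$$\|J(f)(X^y)-J(f)(X)\|_2\le2\cdot3^{|y|}\kappa\to0.$$
Outside an event of probability $(|y|+2^{|y|})\tau(A)$, two further statements hold. No pattern of $A$ contained in $X$ meets $y$. Every pattern of $A$ that is contained in $X^y$ and meets $y$ is contained in $y$.

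Let $M(X)$ count the patterns of $A$ contained in $X$. It follows that, with probability $1-o(1)$,
$$M(X^y)=M(X)+\#\{z\in A:z\subset y\}.$$
So it suffices to prove the lemma for $y=\emptyset$.

*Step 4: the void probability.* Put $\phi(t)=E[\psi(\mathbf J)t^M]$ for $0\le t\le1$. Then
$$\phi'(t)=\sum_{y\in A}\lambda(y)\,E\big[\psi(\mathbf J(X^y))\,t^{M(X^y)-1}\big].$$
The $y\in A$ that strictly contain another pattern of $A$ have total mass at most $\lambda(A)\tau(A)$. Step 3 therefore gives $\phi'=\lambda(A)\phi+o(1)$ uniformly in $t$. Thus $\phi(0)=e^{-\lambda(A)}\phi(1)+o(1)$, and Step 2 finishes the proof. ∎

## 5. Finding a cascade inside the inputs

We temporarily enlarge the cascade by labels of weight $0$. For these, only $j=1$ is allowed, $N_{T,l}=1$, and there are no Gaussian variables. They will represent single coordinates that are influential given other patterns. A site is a *root site* if it and all its ancestors have weight $0$.

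Let $(U_v)$ be independent uniform *marks* on the sites, independent of the counts, the Gaussian variables and $X$.

### 5.1 Cells

An *array* of arity $r$ is a sequence, indexed by $n$, of measurable functions of $u\in[0,1]^r$. For arrays, the words bounded, flat and thin are meant uniformly in $u$. An array of sets of patterns has *weight* $k\ge1$ if it is thin and its patterns have size $k$. It has weight $0$ if each value is a union of boundedly many sets $\Omega_i$.

A *system* is a finite set of labels $l$, each with a *cell* $C_l$. This is a set array of weight $w(l)$ and some arity $r_l$. We require:

1. $C_l$ is symmetric in its arguments and $\lambda(C_l(u))\le1$.
2. $C_l$ is *pure*: for each argument $a$, $\int1\{y\in C_l(u)\}\,du_a\to0$ uniformly in $y$ and in the other arguments.
3. Distinct cells of equal weight and arity are disjoint at each $u$.

For distinct pairs $(T,l)$ and $(T',l')$ with $|T|=r_l$ and $|T'|=r_{l'}$,
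$$E\lambda\big(C_l(U_T)\cap C_{l'}(U_{T'})\big)\to0.\tag{4}$$
If $T\ne T'$, this follows from purity. If $T=T'$, it follows from condition 3, from a difference of pattern sizes, or, for weights $0$ and $1$, from thinness.

**Lemma 7.** Let $R$ be a set array of weight $k$ and arity $r$, and let $\epsilon>0$. Every system has an extension such that
$$\lim_n\int\lambda\Big(R(u)\setminus\bigcup_{l}\ \bigcup_{T\subset[r],\,|T|=r_l}C_l(u_T)\Big)du\le\epsilon.$$
Only labels of weight $k$ are added.

*Proof.* We induct on $r$. Put $p_a(u,y)=\int1\{y\in R(u)\}du_a$ and $p=\max_ap_a$, with $p=0$ if $r=0$. Apply (Gap) to the distribution of $p$ under $du\otimes\lambda$ restricted to $R$. For small $\delta$ we may then discard the part where $\delta_n<p\le\delta$.

The array $\{y:p_a(u,y)>\delta\}$ has arity $r-1$. It has weight $k$, because its indicator is at most $p_a/\delta$. These arrays are covered by induction.

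The remaining part, $\{y\in R(u):p\le\delta_n\}$, is pure. Take its union over all permutations of $u$, and remove the existing cells of the same weight and arity. Split the result into boundedly many pieces of mass at most $1$, by a rule depending only on the set. If $k=0$, keep each $\Omega_i$ whole. These pieces are the new cells. ∎

### 5.2 Decoding marks as patterns

Fix a system. We consider only sites built from its labels with $|T|=r_l$. Given marks $u$, we define patterns $y_v(u)$ by induction on height.

Let $C_{T,l}(u)$ consist of the patterns in $C_l(u_T)$ that meet no $y_{v'}(u)$, where $v'$ ranges over $T$ and its ancestors. In a fixed order, partition $[0,1]$ into intervals $B_y$ of length $\lambda(y)$, for $y\in C_{T,l}(u)$, and a remainder $B_\emptyset$. For $v=(T,l,j)$, put $y_v(u)=y$ when $u_v\in B_y$. The pattern $y_v(u)$ may be empty.

For a template $I$, call $u\in[0,1]^I$ *proper* if no two of the $y_v(u)$ meet. In that case put $y(u)=\bigcup_vy_v(u)$.

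**Lemma 8.** For uniform $u\in[0,1]^I$, with probability $1-o(1)$:

- (i) $u$ is proper;
- (ii) if $T\subset I$ and $w(l)>0$, every $y'\in C_{T,l}(u)$ contained in $y(u)$ equals $y_v(u)$ for some site $v=(T,l,j)\in I$.

*Proof.* (i) A site's pattern never meets that of an ancestor. Consider two sites, neither an ancestor of the other. If one has positive weight, condition on all marks but its own and use thinness. If both have weight $0$, use (4).

(ii) The sites whose patterns meet $y'$ are neither in $T$ nor ancestors of $T$. By a union bound we may fix this set of sites, and a member $v$ of maximal height. Condition on all marks except $u_v$. This fixes $C_{T,l}$, the set $C$ from which $y_v$ is drawn, and the patterns of the other sites in the set.

Thus $y'=z\cup z'$, where $\emptyset\ne z\subset y_v$ and $z'$ is one of boundedly many fixed patterns. Fix $z'$ and put $A=\{x\setminus z':x\in C_{T,l},\ x\supsetneq z'\}$. Then $\lambda(A)\le1$ if $z'=\emptyset$, and $\lambda(A)=o(1)$ otherwise.

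The probability that $y_v$ strictly contains a pattern of $A$ is zero if $v$ has weight $0$. Otherwise it is at most $\lambda(A)\tau(C)=o(1)$. The probability that $y_v\in A$ is $\lambda(A\cap C)$. This is $o(1)$ if $z'\ne\emptyset$. If $z'=\emptyset$, its mean is $o(1)$ by (4), unless $v$ has the form $(T,l,j)$. ∎

### 5.3 The exploration

We now construct occupied sites and marks $\hat U_v$ from $X$, by induction on height. For each set $T$ of occupied sites and each $l$ with $r_l=|T|$, form the following random subset of $[0,1]$, using independent extra randomness.

- For every $y\in C_{T,l}(\hat U)$ contained in $X$, take one uniform point in $B_y$.
- If $w(l)>0$, add a unit-rate Poisson process on $B_\emptyset$.
- If $w(l)=0$ and $C_{T,l}(\hat U)$ is empty, take one uniform point in $[0,1]$.

List the points in uniformly random order. They are the marks of the occupied sites $(T,l,1),(T,l,2),\dots$. A label of weight $0$ gives exactly one site. Extending the system does not change the part already constructed.

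For a template $I$ and a function $F$ of $u\in[0,1]^I$ and $X$, put
$$\hat\Sigma_IF=\sum_\theta F(\hat U_\theta;X),\qquad\hat U_\theta=(\hat U_{\theta v})_{v\in I},$$
where the sum runs over copies of $I$ in the exploration. Let $\Sigma_I$ be the analogous sum over copies in the enlarged cascade, with marks $U$.

If $\Phi\ge0$ vanishes for improper $u$, then
$$E\,\hat\Sigma_I\Phi=\int E\,\Phi(u;X^{y(u)})\,du.\tag{5}$$
Indeed, condition on $X$ and integrate out the sites in order of decreasing height. At a proper $u$, the intensity of the tuples $\hat U_\theta$ is $\prod_v1\{y_v(u)\subset X\}/\lambda(y_v(u))$. Since $P(y(u)\subset X)=\prod_v\lambda(y_v(u))$, this gives (5).

Call $\hat Y=\sum_a\hat\Sigma_{I_a}J(f_a)$ *elementary of degree at most $d$* if the sum is finite, each $f_a$ is a flat array of kernels on patterns of one size $k_a$, and $w(I_a)+k_a\le d$. Its *model* is $Y=\sum_a\Sigma_{I_a}W(f_a)$.

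**Proposition 9.** Let $\hat Y$ be a finite vector of elementary variables whose templates have height at most $h$, and let $Y$ be its model. Let $D$ be the finite set of root sites of the system of height at most $h$. For bounded Lipschitz $\psi$ and any measurable $\phi_n$ with $|\phi_n|\le1$,
$$E[\phi_n(\hat U_D)\psi(\hat Y)]-E[\phi_n(U_D)\psi(Y)]\to0.$$

*Proof.* Fix a possible finite set $O$ of occupied sites of height at most $h$. Let $\Pi$ consist of the pairs $(T,l)$ with $w(l)>0$, $|T|=r_l$ and $T\subset O$, where all sites of $T$ have height below $h$. Let $m_{T,l}$ count the sites $(T,l,j)$ in $O$. In the model, $O$ has probability $\prod_\Pi e^{-1}/m_{T,l}!$.

In the exploration, condition on $X$ and the lower marks. A pair in $\Pi$ receives exactly the marks $u_1,\dots,u_m$, with patterns $y_1,\dots,y_m$, with density
$$\frac{e^{-1+\lambda(C_{T,l})}}{m!}\prod_j\lambda(y_j)^{-1}.$$
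This holds provided the nonempty $y_j$ list, without repetition, the patterns of $C_{T,l}$ contained in $X$. Otherwise the density is zero. For a site of weight $0$ the density is $1\{y_v\subset X\}/\lambda(y_v)$.

So the event that the exploration produces $O$ with proper marks contributes
$$\int_{\text{proper}}\phi_n(u_D)\prod_\Pi\frac{e^{-1+\lambda(C_{T,l}(u))}}{m_{T,l}!}\;E\big[\psi(\hat Y(u;X^{y(u)}))\,1_{V(u)}\big]\,du.$$
Here $V(u)$ says that, for each pair in $\Pi$, the only patterns of $C_{T,l}(u)$ contained in $X^{y(u)}$ are the $y_{(T,l,j)}(u)$. Each component of $\hat Y(u;\cdot)$ has the form $J(f)$ with $f$ flat.

The set $A(u)=\bigcup_\Pi C_{T,l}(u)$ is thin. By Lemma 8, outside a set of $u$ of measure $o(1)$, $V(u)$ is the event of Lemma 6 for $A(u)$ and $y(u)$. By (4), $\lambda(A(u))=\sum_\Pi\lambda(C_{T,l}(u))+o(1)$ in mean. Lemma 6 holds along every sequence $u_n$, hence uniformly in $u$.

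The factors $e^{\lambda(C_{T,l})}$ therefore cancel. The displayed contribution equals the contribution of $O$ in the model, up to $o(1)$. The model probabilities sum to $1$. Taking $\phi_n=\psi=1$ shows that finitely many of these events carry all but an arbitrarily small limiting probability. ∎

## 6. Approximation by elementary variables

An *$I$-statistic* is an array $F(u;X)$ of statistics, $u\in[0,1]^I$, with these properties:

- For each $n$, only finitely many different statistics $F(u)$ occur.
- $F(u)=0$ for improper $u$. For proper $u$, $F(u)$ does not depend on the coordinates in $\operatorname{dom}y(u)$.
- $F(U_I;X)$ is tight.

By (5) and subadditivity of $|\cdot|\wedge1$,
$$\|\hat\Sigma_IF\|_0\le\int\|F(u)\|_0\,du.\tag{6}$$

**Proposition 10.** Let $F$ be an $I$-statistic of order at most $k$, and let $\epsilon>0$. In some extension of the system there is an elementary $\hat Y$ of degree at most $w(I)+k$ with $\lim_n\|\hat\Sigma_IF-\hat Y\|_0\le\epsilon$. If the $X_i$ are Bernoulli$(p_n)$ with $p_n\to0$, no label of weight $0$ need be added.

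*Proof.* We induct on $k$, for all systems and templates.

*Step 1: bounded kernels.* Take $M$ large. For all $u$ outside a set of small measure, Lemma 5 applies to $F(u)/M$, viewed as a function of the coordinates outside $\operatorname{dom}y(u)$. Use the zero kernel for the other $u$. By (6), we may replace $F$ by $J(f)$, where $f$ is a $K$-bounded array vanishing for improper $u$ and on patterns that meet $y(u)$.

If $k=0$, then $f$ is flat and we are done. Otherwise, by induction, we may assume that $f$ lives on patterns of size $k$.

In the Bernoulli case we may also assume that $f$ lives on patterns whose values are all $1$. To arrange this, substitute $\xi_{i,0}=-\xi_{i,1}$. When $p_n\le1/2$, Cauchy–Schwarz shows that the new kernel is $2^kK$-bounded.

*Step 2: the flat part.* Write $\sigma=\sigma_{f(u)}$. By (1), the measure $du\,\lambda(z)\sigma(z)^2$ has bounded mass. Apply (Gap) to the distribution of $\sigma(z)$ under it. Let $f^\flat$ be the restriction of $f$ to those $x$ all of whose nonempty subpatterns have $\sigma\le\delta_n$. This array is flat.

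Discard the $x$ containing a nonempty $z$ with $\delta_n<\sigma(z)\le\delta$. We have $\sum_{x\supset z}\lambda(x)f(x)^2=\lambda(z)\sigma(z)^2$. So, by (1) and (6), the error is small when $\delta$ is small.

Every other $x$ contains a minimal nonempty pattern with $\sigma>\delta$. That pattern lies in one of the sets
$$R_j(u)=\{y:|y|=j,\ \sigma(y)>\delta,\ \sigma(z)\le\delta_n\text{ whenever }\emptyset\ne z\subsetneq y\},\qquad1\le j\le k.$$

*Step 3: covering.* By (1), each $R_j$ has bounded mass, and $R_j$ is thin for $j\ge2$. In the Bernoulli case $R_1$ is thin too.

In general, put $m_i=\lambda(R_1\cap\Omega_i)$. Apply (Gap) to the distribution of $m_i$ under $du\otimes\lambda$ restricted to $R_1$, obtaining $\delta_n'$. The part of $R_1$ with $m_i\le\delta_n'$ is thin. The part with $m_i>\delta'$ is contained in a set array of weight $0$. The rest has small mean mass when $\delta'$ is small.

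By Lemma 7, an extension of the system covers all the $R_j$, apart from a set of mean mass at most $\eta$, where $\eta$ is as small as we wish. Discarding the $x$ that contain an uncovered pattern costs at most $K\sqrt\eta$ in (6).

For each remaining $x$ outside the flat part, choose by a fixed rule a triple $(T,l,y)$ with $T\subset I$, $y\subset x$ and $y\in C_l(u_T)$. If $f(x)\ne0$, then $y$ does not meet $y(u)$, so $y\in C_{T,l}(u)$. The terms assigned to $(T,l)$ sum to
$$\sum_{y\in C_{T,l}(u)}\chi_y\,J(g_{u,y}),\qquad\chi_y=\prod_{(i,b)\in y}\xi_{i,b}.$$
Here $g_{u,y}$ is a restriction of $f(y\cup\cdot)$. Thus $\|J(g_{u,y})\|_2\le K$, and $J(g_{u,y})$ does not depend on the coordinates of $y$ or of $y(u)$.

*Step 4: lowering the order.* Write $\chi_y=1\{y\subset X\}+(\chi_y-1\{y\subset X\})$. The second summands together give a statistic of order at most $k-1$. Its $L^1$-norm is at most $(2^k+1)K$, because $E|\chi_y|\le2^k\lambda(y)$. It is therefore an $I$-statistic, and induction applies.

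Now consider the first summands. If $w(l)=0$ and $(T,l,1)\in I$, every $y\in C_{T,l}(u)$ meets $y(u)$, so they vanish. Otherwise choose a site $v=(T,l,j)\notin I$ and put
$$I'=I\cup\{v\},\qquad F'(u,u_v)=J(g_{u,y_v}),$$
with $F'=0$ if $y_v=\emptyset$.

Given a copy $\theta$ of $I$, each contributing pattern $y\subset X$ belongs to exactly one occupied site $(\theta T,l,j')$. This site is outside $\theta I$, since $y$ does not meet $y(\hat U_\theta)$. Hence the first summands contribute exactly $\hat\Sigma_{I'}F'$.

The $I'$-statistic $F'$ has order at most $k-\max(w(l),1)$, and $w(I')=w(I)+w(l)$. Apply the induction hypothesis to each of these finitely many terms in turn. ∎

## 7. Gaussian arrays

Let $\mathcal W_k$ be the multiple Wiener integral over a separable Hilbert space $\mathsf H_n$, with Gaussian noise independent of the counts and marks.

**Proposition 11.** Let $I_a$ be countably many templates of the original cascade, and let $f_a:[0,1]^{I_a}\to\mathsf H_n^{\odot k_a}$ be arrays, each bounded in norm. Then the variables $\Sigma_{I_a}\mathcal W_{k_a}(f_a)$ converge jointly in law to elements of $\mathcal C_{w(I_a)+k_a}$. If all $I_a$ are empty, the limits are limits in probability of polynomials of degree at most $k_a$ in the $G_{\emptyset,l}$.

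*Proof. Step 1: prime arrays.* On bounded arrays of arity $r$ and order $k\ge1$, use the semidefinite inner product $\lim_n\int\langle f(u),g(u)\rangle du$. Let $\mathcal M$ be the span of two kinds of arrays:

- $c(u)e(u)$, where $c$ is bounded and scalar, and $e$ is bounded and ignores at least one argument;
- symmetrized tensor products $g_1(u)\odot g_2(u)$ of bounded arrays of positive orders.

Call a bounded array *prime* if it is orthogonal to $\mathcal M$. Both $\mathcal M$ and the space of primes are stable under permuting arguments and multiplying by bounded scalar arrays.

Every bounded $f$ is approximable by sums of a prime and an element of $\mathcal M$. To see this, take a sequence in $\mathcal M$ minimizing the distance to $f$. It is Cauchy, so a diagonal choice gives a limit array $g$, and $e=f-g$ is orthogonal to $\mathcal M$. The truncations $e1\{|e|\le K\}$ are prime. They converge to $e$ as $K\to\infty$, because $e$ is a limit of bounded arrays.

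By splitting according to the order of $u_1,\dots,u_r$, each prime is almost everywhere a finite sum of bounded scalar arrays times primes that are symmetric in $u$.

By the product formula, $\mathcal W(g_1\odot g_2)$ equals $\mathcal W(g_1)\mathcal W(g_2)$ minus integrals of lower order with bounded kernels. Induction on $r+k$ now shows that $\mathcal W_k(f(U))$ is approximable, in $\lim_n\|\cdot\|_0$, by finite sums of terms
$$c(U)\prod_b\mathcal W_{k_b}(e_b(U_{T_b})),\qquad T_b\subset[r],\quad\sum_bk_b\le k,\tag{7}$$
with $c$ bounded and $e_b$ symmetric and prime. The number of copies of a template is finite and independent of the marks and Gaussian noise. So the approximation passes to $\Sigma_I$. By (Approx), it suffices to treat countably many terms (7).

*Step 2: properties of primes.* Index the primes that occur by distinct labels $l$, with $w(l)$ equal to the order of $e_l$. Regard $e_l(u)$ as an operator between complementary tensor powers of positive order. Test it against $g_1\odot g_2$, where $g_1,g_2$ are measurable near-maximizers of this bilinear form. Its operator norm then tends to zero in mean. Hence so do its proper self-contractions.

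Moreover, for primes of equal order and $T\ne T'$,
$$E\langle e_l(U_T),e_{l'}(U_{T'})\rangle^2\to0.$$
Indeed, suppose $T\not\subset T'$. Fix the marks outside $T$ at values for which the conditional expectation is at least its mean. The second factor becomes an array $e$ that ignores an argument in $T$. Now test $e_l$ against $\langle e_l,e\rangle e\in\mathcal M$.

*Step 3: the limit.* Let $\Gamma_T$ be the conditional covariance matrix, given $U$, of the variables $\mathcal W(e_l(U_T))$ for primes of arity $|T|$. These matrices, together with the values of the scalar arrays $c$ at all tuples of distinct sites, converge in law. The limit satisfies the hypotheses of (AH). So we may represent it by bounded functions of the $\zeta$'s of the cascade.

Apply (NPT) conditionally on $U$. Given the limiting scalar family, the limits of the $\mathcal W(e_l(U_T))$ are centred Gaussian, independent for different $T$, with covariance $\Gamma_T$. Entries of $\Gamma_T$ between different weights vanish. Gram–Schmidt therefore realizes these limits as finite sums
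$$\sum_{l':\,w(l')=w(l)}L_{ll'}(\Gamma_T)\,G_{T,l'},$$
where the $L_{ll'}$ are measurable and $L_{ll'}(\Gamma)^2\le\Gamma_{ll}$. Substituting in (7) and summing over copies gives a finite sum of monomials of the required degree. For empty templates all coefficients are constants. ∎

## 8. Proof of Theorem 1

Let $\mathcal L$ be the closed set of laws in (b).

**Lemma 12.** Take finitely many linear combinations of monomials of the enlarged cascade, of degrees at most $d_j$. Fix arbitrary values for the $\zeta_T$ with $T$ consisting of root sites. Then their joint law, with the other components set to zero, belongs to $\mathcal L$.

*Proof.* Define *names* recursively as triples $(T,l,y)$, where $T$ is a finite set of names and $y\subset\mathbb N$ has size $w(l)$. The *support* of a name is the union of $y$ and the supports of the names in $T$. Names with empty support correspond to root sites.

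Fix a large $t$ and put $p_l=w(l)!/t^{w(l)}$. Independently, give each name a Bernoulli$(p_l)$ variable and a standard Gaussian $g_{(T,l,y)}$. Give each nonempty finite set of names a uniform variable, using the prescribed value when its support is empty.

For a finite $A\subset\mathbb N$, call a name occupied if its support lies in $A$, its Bernoulli variable equals $1$, and its parents are occupied. Evaluate the monomials on these names, with
$$G_{T,l}=\sqrt{p_l}\sum_{y\subset A,\ |y|=w(l)}g_{(T,l,y)}.$$
After expanding, the resulting vector is $\sum_{S\subset A}a_S$, where $a_S$ collects the terms of total support $S$. The $j$-th component of $a_S$ vanishes for $|S|>d_j$. The family $(a_S)$ is exchangeable, $a_\emptyset$ is constant, and restrictions to disjoint subsets of $\mathbb N$ are independent.

Let $|A|\sim\mathrm{Poisson}(t)$ and let $t\to\infty$. Given $A$, the offspring counts are independent and binomial with parameters $\binom{|A|}{w(l)}$ and $p_l$. For positive weights they tend to Poisson(1) in total variation, and the Gaussian variances tend to $1$. Hence $\sum_{S\subset A}a_S$ converges to the required law.

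It remains to show that its law lies in $\mathcal L$ for fixed $t$. Let $\pi_1,\dots,\pi_M$ be independent Poisson$(t/M)$ variables, and put
$$Q_M=\sum_{S\subset[M]}a_S\prod_{i\in S}\pi_i.$$
With probability tending to $1$ as $M\to\infty$, all $\pi_i\le1$, and two independent samples of $\pi$ have disjoint supports. So, for bounded continuous $\psi$, the variable $E[\psi(Q_M)\mid a]$ has mean tending to $E\psi(\sum_{S\subset A}a_S)$ and variance tending to $0$. Fixing suitable values of the coefficients $a$ gives the approximating Poisson polynomials. ∎

**(c) ⇒ (b).** This follows from Lemma 12, since the original cascade has no root sites and $\mathcal L$ is closed.

**(b) ⇒ (a) and (c).** Approximate the Poisson variables by binomial variables. Then $\mu$ is the limit law of polynomials $F_n^j$ of degree at most $d_j$ in independent Bernoulli$(p_n)$ variables, with $p_n\to0$. These are null, which gives (a).

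Apply Proposition 10 with $I=\emptyset$ to each $F^j$ and each $\epsilon=1/m$, extending the system successively. This gives elementary approximants $\hat Y^{j,m}$ that use no label of weight $0$. By Propositions 9 and 11, they converge jointly in law to elements of $\mathcal C_{d_j}$. Now (Approx) gives (c).

**(a) ⇒ (b).** By approximation in probability, we may assume that the inputs are finitely valued. Fix finitely many bounded Lipschitz test functions $\psi$ of finitely many components $F=(F^j)$. Proposition 10 gives an elementary vector $\hat Y$ within $\epsilon$ of $F$. Let $D$ be as in Proposition 9.

We claim that $F$ is asymptotically independent of $\hat U_D$. These marks are generated by at most $|D|$ adaptive queries of single coordinates, together with independent randomness. Let $X^{[q]}$ be $X$ with the coordinates read in the first $q$ queries replaced by independent copies. Given the history up to the choice of the next query, $X^{[q]}$ has the law of $X$. Hence
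$$\|F^j(X^{[q+1]})-F^j(X^{[q]})\|_0\le\max_i\|F^j-(F^j)^{\{i\}}\|_0\to0.$$
The last $X^{[q]}$ is independent of $\hat U_D$. It follows that $E[\phi_n(\hat U_D)(\psi(F)-\mu(\psi))]\to0$ for any $|\phi_n|\le1$.

Let $\phi_n$ be the sign of $E[\psi(Y)\mid U_D]-\mu(\psi)$. Proposition 9 gives
$$\lim_nE\big|E[\psi(Y)\mid U_D]-\mu(\psi)\big|\le C\epsilon,$$
where $C$ depends only on the test functions.

For fixed $n$, each $Y^j$ is a combination of monomials of the enlarged cascade of degree at most $d_j$. Indeed, take $U_v=\zeta_{\{v\}}$ and build $W$ from variables $G_{\emptyset,l}$ of weight $1$. By Lemma 12, every conditional law of $Y$ given $U_D$ lies in $\mathcal L$. So every weak neighbourhood of $\mu$ meets $\mathcal L$.

**(b) ⇔ (b′).** The sum of the Poisson chaoses of orders at most $d$ is the $L^2$-closure of the polynomials of degree at most $d$ in the counts of disjoint sets. So it suffices to approximate in probability an integral of order $k<d$ by one of order $d$. Multiply it by $d-k$ factors $1-\eta(B)/\epsilon$, where $\eta$ is the Poisson process and the $B$ are new disjoint sets of intensity $\epsilon$. Each factor is an integral of order one, and equals $1$ with probability $e^{-\epsilon}$. ∎

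## 9. Identically distributed inputs

### 9.1 The representation in Theorem 2

Put $F_n=P_n(X)$. We may assume that each $P_n$ has finitely many variables.

*Step 1: ordering the coordinates.* By Lemma 5 and approximation by simple functions, for each $m$ there are statistics $F_{n,m}$ of order at most $d$, bounded in $L^2$ uniformly in $n$, with $\|F_n-F_{n,m}\|_0\le1/m$. Put $a_{n,m}(i)=\|F_{n,m}-F_{n,m}^{\{i\}}\|_2^2$. The Hoeffding decomposition gives
$$\sum_ia_{n,m}(i)\le C_m,\qquad\|F_{n,m}-F_{n,m}^B\|_2^2\le\sum_{i\in B}a_{n,m}(i).$$
Let $a_n(i)=\sum_m2^{-m}a_{n,m}(i)/C_m$. Then $\sum_ia_n(i)\le1$, and for all $m$ and $B$,
$$\|F_n-F_n^B\|_0\le\frac2m+\Big(2^mC_m\sum_{i\in B}a_n(i)\Big)^{1/2}.$$
Permute the coordinates so that $a_n$ is nonincreasing. Apply (Gap) to the measure with mass $a_n(i)$ at $1/i$. This gives $M_n\to\infty$ with
$$\max_{i>M_n}\|F_n-F_n^{\{i\}}\|_0\to0,\qquad\lim_{M\to\infty}\lim_n\|F_n-F_n^{(M,M_n]}\|_0=0.\tag{8}$$

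*Step 2: coefficients.* Fix $M$. Use the monomials $X^\alpha$ in $X_1,\dots,X_M$ with $|\alpha|\le d$ and all exponents below the cardinality of the support of $\nu$. They are linearly independent as random variables, and any polynomial of degree at most $d$ reduces to them without raising its degree.

By compactness, there is $c_0>0$ with $P(|\sum c_\alpha X^\alpha|\ge c_0|c|)\ge c_0$ for every vector $c$. So, for random coefficients independent of $X_{\le M}$, tightness of the sum implies tightness of the coefficients. The same holds for convergence to $0$ in probability.

*Step 3: conditional influences.* Put
$$\iota_n^M=\max_{i>M_n}E\big[|F_n-F_n^{\{i\}}|\wedge1\,\big|\,X_{\le M}\big].$$
For fixed $M$, expand $F_n$ in the $X^\alpha$. By Step 2 and (8), resampling a coordinate $i>M_n$ changes each coefficient by $o(1)$ in $\|\cdot\|_0$, uniformly in $i$. Hence $E\iota_n^M\to0$. The triangle inequality gives
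$$E\iota_n^{M_n}\le E\iota_n^M+2\|F_n-F_n^{(M,M_n]}\|_0.$$
Letting $M\to\infty$ shows that $E\iota_n^{M_n}\to0$.

*Step 4: freezing the middle block.* By tightness there is $\varphi\ge0$ with compact sublevel sets and $\sup_nE\varphi(F_n)<\infty$. By Markov's inequality, we can fix the coordinates in $(M,M_n]$ so that the resulting polynomial $F_n^{[M]}$ satisfies
$$\|F_n-F_n^{[M]}\|_0\le4\|F_n-F_n^{(M,M_n]}\|_0,\qquad E\varphi(F_n^{[M]})\le4E\varphi(F_n),$$
$$\max_{i>M_n}\|F_n^{[M]}-(F_n^{[M]})^{\{i\}}\|_0\le4E\iota_n^{M_n}.$$
Write $F_n^{[M]}=\sum_\alpha X^\alpha F_{n,M,\alpha}(X_{>M_n})$. By Step 2, the coefficients are tight and null. They have degree at most $d-|\alpha|$ and are independent of $X_{\le M_n}$.

By Theorem 1 they converge, jointly over $(M,\alpha)$ and jointly with $X$, to elements of $\mathcal C_{d-|\alpha|}$ independent of $X$. Now (8) and (Approx) give the representation.

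For countably many components, use $\sum_j2^{-j}(|y_j|\wedge1)$ in place of $|y|\wedge1$, and average over the components too when defining $a_n$. The proof is otherwise unchanged. ∎

### 9.2 The representation in Theorem 3

Let $V$ be a finite-dimensional space of centred square-integrable functions of one input. Consider statistics $F=\sum_{|S|\le d}f_S$ of i.i.d. inputs with $f_S\in V^{\otimes S}$. We claim that a tight family of such statistics is bounded in $L^2$.

In (2), $Eg_S^2=2^d\|f_S\|_2^2$. By compactness of the unit sphere of $V^{\otimes d}$, there is $c>0$ with $P(g_S^2\ge c\|f_S\|_2^2)\ge c$. Averaging these events with weights $\|f_S\|_2^2$ gives
$$P\Big(\sum_{|S|=d}g_S^2\ge\frac{c^2}2\sum_{|S|=d}\|f_S\|_2^2\Big)\ge\frac c2.$$
So (2), applied to $F/M$ for large $M$, bounds the top-order part in $L^2$. Subtract it and induct to prove the claim. By scaling, convergence to $0$ in probability also implies convergence to $0$ in $L^2$.

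Take for $V$ the span of the centred powers $x,\dots,x^s$, with orthonormal basis $(T_\beta)$. The coefficients $F_{n,M,\alpha}$ above are then bounded in $L^2$. Applying the claim to their resampling differences gives $\max_i\sum_{S\ni i}\|f_S\|_2^2\to0$.

Approximate each $T_\beta$ in $L^2$ by a centred simple function. This changes each coefficient by an amount that is small in $L^2$, uniformly in $n$. The same holds for its Gaussian version, in which the $T_\beta(X_i)$ are replaced by independent standard Gaussians. The modified statistics have flat kernels, since
$$\sigma(z)^2\le C\sum_{S\supset\operatorname{dom}z}\|f_S\|_2^2.$$
By Lemma 6 with $A=\emptyset$, the coefficients therefore have the same joint limit as their Gaussian versions. Proposition 11, with empty templates, represents this limit by limits of Gaussian polynomials of degree at most $d-|\alpha|$.

So $\mu$ is the law of a limit in probability of polynomials in $(X,G)$ of degree at most $d$, and of degree at most $s$ in each $X_i$. The claim, applied to the i.i.d. pairs $(X_i,G_i)$, upgrades this convergence to $L^2$. ∎

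### 9.3 Sharpness in Theorems 2 and 3

We use a construction in the style of Doeblin's universal laws. Put $p_m=2^{-2^m}$ and $a_m=(m!/p_m)^{1/2}$ for $m\ge1$. Let $Y$ be the sum of a uniform variable on $[0,1]$ and an independent variable equal to $a_m$ with probability $p_m$, and to $0$ otherwise. Then $Y$ is atomless and $EY^q<\infty$ for all $0<q<2$.

Sum $\lfloor t/p_m\rfloor$ independent copies of $Y$. With probability tending to $1$, no value $a_j$ with $j>m$ occurs. The number of occurrences of $a_m$ tends to Poisson$(t)$. The remaining contribution has variance $O(p_m^{-1}\sum_{j<m}j!)=o(a_m^2)$. So an affine function of the sum tends to Poisson$(t)$.

Let $\nu$ be the law of $Y$. Using disjoint blocks of inputs, affine forms approximate any finite family of independent Poisson variables, independently of any prescribed finite set of inputs. The implication (c) ⇒ (b) of Theorem 1 now gives the last assertion of Theorem 2.

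For Theorem 3, take $X_i=Y_i^{1/s}$. Then Poisson(1) is a limit of polynomials of degree $s$. The following observation shows that it has no representation as in Theorem 3.

**Observation.** A limit in probability of polynomials of bounded degree in independent atomless variables is constant if it takes countably many values.

Indeed, pass to an almost surely convergent subsequence. For almost every value of the other coordinates, the limit is almost everywhere a polynomial in any given coordinate. A nonconstant polynomial of an atomless variable is atomless, so this polynomial is constant. The limit is therefore tail measurable, hence constant. ∎

## 10. Proof of Theorem 4

Let $Y=\sum_{i<j\le N}\varepsilon_{ij}$. The pair $(N,Y)$ is realized by monomials whose templates consist of one and two parentless sites with the same label of weight $1$. The signs are functions of the $\zeta_{\{v,v'\}}$. So Theorem 1 gives the first assertion.

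Suppose that a functional $Z'$ with a finite chaos expansion has the law of $N+\sqrt2Y$. By adding marks, we may assume that the Poisson process $\eta$ has atomless intensity. By the Observation, applied conditionally on $\eta$, $Z'$ depends only on $\eta$. Write $Z'=N'+\sqrt2Y'$ with integers $N',Y'$. Then $(N',Y')$ has the law of $(N,Y)$.

A square-integrable Poisson functional has order at most $k$ exactly when its $(k+1)$-fold add-one differences vanish almost everywhere. This follows from the Fock space representation [LP, Ch. 18]. Since $\sqrt2$ is irrational, $N'$ and $Y'$ both have finite order.

Suppose $F$ has order exactly $k\ge1$. By polarization, its top kernel has nonzero integral over $B^k$ for some set $B$ of finite intensity. Then $E[F\mid\eta(B)]$ is a polynomial of degree exactly $k$. By Jensen's inequality, a functional $F$ of finite order therefore has these properties:

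- if $F$ is bounded, it is constant;
- if $Ee^{|F|}<\infty$, it has order at most $1$;
- if $|F|\le\eta(A)^2$ for a set $A$ of finite intensity, it has order at most $2$.

So $N'$ has order one. Uniqueness of the Lévy measure gives $N'=\eta(A)$ for a set $A$ of intensity $1$. Given $\eta|_A$, the variable $Y'$ is bounded, so it depends only on $\eta|_A$. It has order at most $2$, and it vanishes when $N'\le1$. Hence
$$Y'=\sum_{\{x,y\}\subset\eta|_A}f(x,y),\qquad|f|=1.$$
Given $N'=r$, this is a U-statistic with fixed kernel, mean $0$ and variance $\binom r2$. So the kernel is degenerate. By the classical limit theorem [Se, §5.5], as $r\to\infty$, the conditional law of $Y'/r$ tends to that of $\frac12\sum_i\lambda_i(G_i^2-1)$, where $\sum_i\lambda_i^2=1$. This law has positive fourth cumulant.

But given $N=r$, the variable $Y/r$ is asymptotically Gaussian. This is a contradiction. ∎
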